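\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[The Ap\'ery curve and $V_{12}$]{Topological recursion on the Ap\'ery curve and mirror symmetry for the Fano threefold $V_{12}$}
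\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ap\'ery's numbers for $\zeta(3)$ encode the genus zero one-point Gromov-Witten invariants of the Fano threefold $V_{12}$. Mulase asked for the spectral curve behind them. We construct it from Beukers' modular parametrization. In every genus, a weighted Eynard-Orantin recursion on this curve gives all poles of the stationary differentials of $V_{12}$. With an explicit term at a cusp, the recursion gives all stationary invariants of genus at most six. In genus seven, the lower genus data and the axioms of a homogeneous cohomological field theory no longer determine the answer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Norbury-Scott \cite{NS} conjectured that the stationary Gromov-Witten invariants of $\bP^1$ are computed by the Eynard-Orantin recursion \cite{EO} on an explicit curve. Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} proved this by comparing the recursion with Givental's formula \cite{Gi}, and Fang-Liu-Zong \cite{FLZ} proved the equivariant version. Every target with semisimple quantum cohomology has a \emph{local} spectral curve, by Teleman's theorem \cite{Te} and \cite{DOSS}; see also Milanov \cite{Mi}.

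Let $X=V_{12}$ be a smooth Fano threefold of Picard rank one and degree $12$. After a shift, its regularized quantum period is the generating series of Ap\'ery's numbers $A_n=\sum_k\binom nk^2\binom{n+k}k^2$ \cite{Go,CCGK}. They satisfy
$$
(n+1)^3A_{n+1}-P(n)A_n+n^3A_{n-1}=0,\qquad P(n)=34n^3+51n^2+27n+5 .
$$
Mulase \cite{Mul} posed the problem of finding a spectral curve which is determined by these invariants of type $(0,1)$, is essentially Ap\'ery's Picard-Fuchs equation, and produces the invariants of type $(g,n)$. The results above do not apply. We have $b_3(X)=14$, and even the even part of the small quantum cohomology has a nilpotent element. The results of \cite{ABPZ,OA} on non-semisimple targets concern complete intersections in projective space, and $X$ is not one.

\subsection{Main Results}
Let $\Sigma$ be the unit disk with coordinate $e^{2\pi i\tau}$. We call $\Sigma$, with the functions
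$$
x=\Big(\frac{\eta(2\tau)\eta(3\tau)}{\eta(\tau)\eta(6\tau)}\Big)^{12},\qquad
y=\frac{\eta(\tau)^7\eta(6\tau)^7}{\eta(2\tau)^5\eta(3\tau)^5}=\sum_{n\ge0}\frac{A_n}{x^{n+1}},
$$
the \emph{Ap\'ery curve}. The parametrization is due to Beukers \cite{Be}. We equip $\Sigma$ with a kernel $B$, written explicitly in terms of $y,y',y''$. Only two of the infinitely many ramification points of $x$ enter the recursion, with weights $(1/2\pi)^2$ and $(5/2\pi)^2$.

The stationary invariants of $X$ are the expansion coefficients of meromorphic differentials $\omega_{g,n}$ on $\Sigma^n$. Theorem \ref{poles} in Section \ref{sec:main} says that, for all $g$ and $n$, the Eynard-Orantin residues at these two points give every pole of $\omega_{g,n}$. The holomorphic remainder comes from the cusp $x=0$. Theorem \ref{full} computes it for $g\le6$ and all $n$, in terms of $\lambda_g$ and $\lambda_{g-1}$ integrals. In this range we obtain a closed recursion whose initial data are $y\,dx$ and $B$.

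\subsection{Genus seven and Mukai's curve}
Mukai associates to $X$ a curve $C$ of genus seven \cite{Muk,IM}. By Kuznetsov \cite{Ku}, the derived category of $X$ is generated by that of $C$ and two exceptional bundles, of ranks $1$ and $5$. The recursion reflects this. The ranks appear in the two weights, and the cusp term is the theory of constant maps to $C$.

Nonconstant maps to $C$ begin in genus seven. We use them in Theorem \ref{sharp} to construct homogeneous theories which agree with that of $X$ through genus six and differ from each other in genus seven. Thus six is the limit for any procedure that uses only the curve and the axioms. We do \emph{not} determine the cusp term of $X$ itself for $g\ge7$.

\subsection{Methods}
As in \cite{DOSS,FLZ}, we identify the $R$-matrix with a Laplace transform on the curve and compare graph sums. The form of the kernel, and the use of period vectors and Virasoro constraints, follow Milanov \cite{Mi}. The cusp term is a blob in the sense of Borot-Shadrin \cite{BS}. In place of Teleman's theorem we use three vanishing results on curves with rational tails: that of modified diagonals (cf.\ \cite{GS}), that of Faber-Pandharipande \cite{FP}, and the double ramification relations \cite{CJ}. The last are applied to the fourteen odd classes, and this is the source of the bound $g+1\le7$. The use of monodromy in the WDVV equations follows Hu \cite{Hu}.

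\section{A-model}

\subsection{Quantum cohomology of $V_{12}$}\label{sec:QH}
Write $H^*(X;\bC)=V\oplus H^3(X)$. The even part $V$ has basis $\one,h,h^2,h^3$, where $h=c_1(X)$ and $h^3=12\,\pt$. Let $(\ ,\ )$ be the Poincar\'e pairing, and let $\mu$ act on $H^k(X)$ by $(k-3)/2$. Fix a symplectic basis $\alpha_i,\beta_i$ $(1\le i\le7)$ of $H^3(X)$. The intermediate Jacobian of $X$ is the Jacobian of $C$, and a general curve of genus seven occurs \cite{Muk,IM}. So the monodromy is Zariski dense in $\mathrm{Sp}_{14}$, and the Gromov-Witten classes are $\mathrm{Sp}_{14}$-invariant.

Set the Novikov variable equal to $1$. Let $E=h+5\cdot\one$ and $U=E\,\star$. By \cite{Go} (see also \cite{CCGK}), the matrix of $U$ on $V$ is
\begin{equation}\label{eqn:U}
U=\begin{pmatrix}5&96&1692&12816\\1&12&216&1692\\0&1&12&96\\0&0&1&5\end{pmatrix}.
\end{equation}
Its characteristic polynomial is $u^2(u^2-34u+1)$, with roots $0,0$ and $u_\pm=17\pm12\sqrt2$. Sending $u$ to $E$ gives
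$$
V=\bC[u]/\langle u^2(u^2-34u+1)\rangle,\qquad (f,g)=12\sum\Res\frac{fg\,du}{u^2(u^2-34u+1)} .
$$
Let $\ep_+,\ep_-,\ep_0$ be the primitive idempotents, and put
$$
\p=\tfrac1{12}u(u^2-34u+1),\qquad \iota=\ep_0-204\,\p .
$$
Then $(\ep_\pm,\ep_\pm)=12/(u_\pm^2(u_\pm-u_\mp))$, $(\ep_0,\ep_0)=408$, and
$$
(\iota,\iota)=(\p,\p)=0,\qquad(\iota,\p)=1,\qquad U\iota=12\,\p,\qquad U\p=0 .
$$

By invariance, $\alpha\star\beta=(\alpha,\beta)w$ for odd $\alpha,\beta$, where $w\in V$ and $(w,\one)=1$. Since $\alpha\star\alpha=0$, we have $w\star w=0$, so $w=\p$. The operator $U$ is a scalar on $H^3(X)$, and the scalar is zero because $U\p=0$. Thus the quantum cohomology is the product of three blocks
$$
\bC\ep_+,\qquad\bC\ep_-,\qquad A=\bC\ep_0\oplus H^3(X)\oplus\bC\p .
$$
We grade the algebra $A$ by giving these three summands the degrees $0,\frac12,1$.

\subsection{Stationary differentials}
For $n\ge1$ define
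$$
\omega_{g,n}=\sum_{a_1,\dots,a_n\ge0}\langle\pt\,\psi^{a_1},\dots,\pt\,\psi^{a_n}\rangle^X_g\prod_{i=1}^n\frac{(a_i+2)!\,dx_i}{(x_i-5)^{a_i+3}},
$$
where the bracket is the descendant invariant, summed over degrees. For $(g,n)=(0,1)$ we add the unstable term $dx/(x-5)$.

Define $S_j\in V$ by $S_0=\pt$ and $(S_j,v)=\langle\pt\,\psi^{j-1},v\rangle_0^X$. The quantum differential equation and the dimension axiom give $h\star S_{j-1}=(j+\frac32-\mu)S_j$. So the series
$$
J_k=\sum_{j\ge0}\frac{(j+k+2)!\,S_j}{(x-5)^{j+k+3}}\qquad(k\ge-2)
$$
satisfy
\begin{equation}\label{eqn:J}
J_{k+1}=-J_k',\qquad (x-U)J_k'=-(\mu+k+\tfrac32)J_k .
\end{equation}
By the string equation, $\omega_{0,1}=(J_{-2},\one)\,dx$.

Let $\Omega$ be the Gromov-Witten cohomological field theory (CohFT) of $X$. For any CohFT we write $\langle v_1\psi^{k_1},\dots,v_n\psi^{k_n}\rangle_g$ for its integrals over $\Mbar_{g,n}$. By the ancestor-descendant relation \cite{KM}, for $2g-2+n>0$,
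\begin{equation}\label{eqn:anc}
\omega_{g,n}=\sum_{k_1,\dots,k_n\ge0}\langle J_{k_1}(x_1)\psi^{k_1},\dots,J_{k_n}(x_n)\psi^{k_n}\rangle^\Omega_g\,dx_1\cdots dx_n .
\end{equation}
This sum is finite.

\subsection{The $R$-matrix and the graph sum}
Define a skew operator $\mu^0$ by $\mu^0\iota=-\frac12\iota$, $\mu^0\p=\frac12\p$, and $\mu^0=0$ on $\ep_\pm$ and on $H^3(X)$. The following is proved in Appendix \ref{sec:QDE}.

\begin{proposition}\label{R}
There is a series $R(z)=1+R_1z+\cdots$, equal to the identity on $H^3(X)$, such that $R^*(-z)R(z)=1$ and
\begin{equation}\label{eqn:R}
(z\partial_z+U/z+\mu)\circ R=R\circ(z\partial_z+U/z+\mu^0).
\end{equation}
\end{proposition}

Such series form a group which acts on CohFTs with unit \cite[Section 2]{PPZ}. Define $\Omega'$ by $\Omega=R.\Omega'$. It is $\mathrm{Sp}_{14}$-invariant and has the same Frobenius algebra as $\Omega$. We regard the potential
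$\cA=\exp\sum\hbar^{g-1}\langle\mathbf t,\dots,\mathbf t\rangle_g/n!$
of a CohFT as a function of $\bq=\sum\bq_k\psi^k=\mathbf t-\psi\one$. Up to a constant factor, the graph sum defining the action is
\begin{equation}\label{eqn:graph}
\cA(\bq)=\big(e^{\hbar\cE(\partial,\partial)/2}\cA'\big)(R^{-1}\bq),\qquad
\cE(\psi,\psi')=\frac{1-R^{-1}(\psi)R(-\psi')}{\psi+\psi'} .
\end{equation}
Here the pairing identifies endomorphisms with bivectors.

The divisor, string and dimension axioms give the \emph{Euler equation} for $\Omega$. For $\bv=(v_1\psi^{k_1},\dots,v_n\psi^{k_n})$ in the stable range, and with $\psi^{-1}=0$, it reads
\begin{multline}\label{eqn:euler}
\langle\bv,E\rangle_g+\langle\bv,(\tfrac32+\mu)\one\,\psi\rangle_g\\
=\sum_i\langle\dots,Uv_i\psi^{k_i-1}+(k_i+\tfrac12+\mu)v_i\psi^{k_i},\dots\rangle_g .
\end{multline}
Equivalently, $\cA$ is an eigenvector of the quantization of $z\partial_z+\frac12+U/z+\mu$. Formula \eqref{eqn:graph} is the quantization of $R$, and quantization respects conjugation up to constants \cite{Gi}. Therefore \emph{$\Omega'$ satisfies \eqref{eqn:euler} with $\mu^0$ in place of $\mu$, for $n\ge1$}. Note that
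\begin{equation}\label{eqn:nu}
\mu^0\ep_0=-\tfrac12\ep_0+204\,\p,\qquad
\nu:=(\tfrac32+\mu^0)\one=\one+\tfrac12(\ep_++\ep_-)+204\,\p .
\end{equation}

\subsection{The vertices}
Let $\Omega^\pm$ be the topological field theory of $\bC\ep_\pm$. Identify the vector space $A$ isometrically with $(H^*(C),-\int_C)$, so that $\iota=1$ and $\p$ is minus the class of a point. Then $c_1(C)=12\,\p$. Let $\Omega^C_{g,n}$ be $(-1)^{g-1}$ times the degree zero Gromov-Witten class of $C$. Up to permutation, its nonzero values on $\iota$ and $\p$ are
\begin{equation}\label{eqn:hodge}
\Omega^C_{g,n}(\p,\iota,\dots,\iota)=\lambda_g,\qquad
\Omega^C_{g,n}(\iota,\dots,\iota)=-12\,\lambda_{g-1},
\end{equation}
where $\lambda_{-1}=0$. It has unit $\iota$ and satisfies the Euler equation for $(U,\mu^0)$. Let
$$
\Omega^A_{g,n}(\bv)=\Omega^C_{g,n}(\bv)-204\,\pi_*\big(\psi_{n+1}\Omega^C_{g,n+1}(\bv,\p)\big)
$$
be its translation by $-204\,\p\psi$. The higher terms of the translation vanish because $\p^2=0$. This CohFT has unit $\ep_0$ and Frobenius algebra $A$. Its genus zero classes are \emph{topological}, that is, of degree zero. As a function of $\bq$ its potential is that of $\Omega^C$, so it also satisfies the Euler equation. Put $\Omega^0=\Omega^+\oplus\Omega^-\oplus\Omega^A$.

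\begin{proposition}\label{vertices}
The theory $\Omega'$ is the direct sum of its restrictions to the three blocks. On $\bC\ep_\pm$ its correlators are those of $\Omega^\pm$. On $A$ its correlators of genus at most six are those of $\Omega^A$.
\end{proposition}

The next three subsections give the proof.

\subsection{Genus zero}
We show that $\Omega'_{0,n}$ is topological. Boundary strata span the homology of $\Mbar_{0,n}$, so it suffices to show that the primary $n$-point correlators vanish for $n\ge4$. Suppose that $n\ge4$ is the first value for which they do not. If $\bv$ has length $n-3$, the WDVV equation for $(a,b,c,d;\bv)$ is
\begin{equation}\label{eqn:wdvv}
\langle a\star b,c,d,\bv\rangle+\langle a,b,c\star d,\bv\rangle
=\pm\big(\langle a\star c,b,d,\bv\rangle+\langle a,c,b\star d,\bv\rangle\big).
\end{equation}
It also holds for length $n-2$, except that products of four-point correlators must be added when $n=4$.

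The Euler equation and the genus zero topological recursion relation express an $n$-point correlator containing $E$ through shorter primary ones. So it has the same value as in $\Omega^0$, which is zero. Now \eqref{eqn:wdvv} with $a=E$ gives $\langle Ub,c,\dots\rangle=\langle b,Uc,\dots\rangle$. The vectors $U^k\one$ span $V$, so every $n$-point correlator with an even insertion vanishes. By invariance, $n$ is even, and the correlator on $H^3(X)$ is $\kappa$ times the Pfaffian, with $\kappa\ne0$.

Let $\bv=(\alpha_1,\beta_1,\dots,\alpha_{n/2},\beta_{n/2})$. Each $b\in\{\ep_\pm,\p\}$ annihilates the odd classes, so $\langle\bv,b\psi\rangle=0$ by the topological recursion relation. By \eqref{eqn:nu} and the dilaton equation, the Euler equation becomes
\begin{equation}\label{eqn:odd}
\langle\bv,E\rangle=(2-\tfrac n2)\langle\bv\rangle,\qquad E=u_+\ep_++u_-\ep_-+12\,\p .
\end{equation}
The WDVV equation with $(a,b,c,d)=(\ep_\pm,\ep_\pm,\alpha_1,\alpha_2)$ gives $\langle\bv,\ep_\pm\rangle=0$. If $n\ge6$, the choice $(\alpha_3,\beta_3,\alpha_1,\alpha_2)$ gives $\langle\bv,\p\rangle=0$, contradicting \eqref{eqn:odd}.

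If $n=4$, then \eqref{eqn:odd} gives $\langle\bv,\p\rangle=0$. In the WDVV equation for $(\alpha_1,\beta_1,\alpha_2,\beta_2;\alpha_3,\beta_3)$, only two products of four-point correlators remain. Their sum is $\pm\kappa^2((\alpha_3,\beta_3)-(\beta_3,\alpha_3))=\pm2\kappa^2$. This is again a contradiction.

\subsection{The splitting}
Let $g\ge1$. Let $D_S\subset\Mbar_{g,n}$ be the divisor on which the markings in $S$ lie on a rational tail, and put $\Delta_{ij}=\sum_{S\ni i,j}D_S$. If $\pi$ forgets the marking $j$, then for any class $\xi$,
\begin{equation}\label{eqn:merge}
\int\pi^*\xi\cdot\Delta_{ij}\cdot\Omega'(\dots,v_i,v_j)=\int\xi\cdot\Omega'(\dots,v_i\star v_j).
\end{equation}
Indeed, $S=\{i,j\}$ gives the right hand side. For larger $S$, the integrand on the rational factor is a pullback under forgetting $j$, since genus zero is topological. Its integral is therefore zero.

Let $\ep$ be an idempotent with $\ep\star v_1=v_1$ and $\ep\star v_2=0$. We prove $\Omega'_{g,n}(v_1,v_2,\dots)=0$ by induction on $g$. The case $g=0$ is clear. Add $N$ markings with insertion $\ep$. By induction, the resulting class vanishes on the normalization of each boundary divisor in the complement of the rational tails locus $\cM^{rt}_{g,n+N}$. By \cite[Corollaire 8.2.8]{De}, it pairs to zero with every class which vanishes on $\cM^{rt}_{g,n+N}$.

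For large $N$, the product $\prod_{j>n}(\Delta_{1j}-\Delta_{2j})$ vanishes there. Indeed, it is pulled back from the $N$-th fiber power of the smooth genus $g$ curve over $\cM^{rt}_{g,2}$. Each factor vanishes on the fibers, so the product lies in the $N$-th step of the Leray filtration. Multiply it by the pullback of an arbitrary class $\xi$ on $\Mbar_{g,n}$ and apply \eqref{eqn:merge}. Every term containing some $\Delta_{2j}$ is zero, because $\ep\star v_2=0$. The remaining term is $\int\xi\cdot\Omega'_{g,n}(v_1,v_2,\dots)$, which must therefore vanish. This proves the first assertion of Proposition \ref{vertices}.

\subsection{Positive genus}
Fix a block and $g\ge1$. Assume that the correlators of $\Omega'$ and $\Omega^0$ on this block agree in genus less than $g$. For $n\ge1$ and a tautological class $\xi$ on $\Mbar_{g,n}$, set
$$
\delta(\xi;v_1,\dots,v_n)=\int\xi\cdot(\Omega'_{g,n}-\Omega^0_{g,n})(v_1,\dots,v_n).
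$$
This supersymmetric functional has three properties.
\begin{enumerate}
\item[(a)] It vanishes on decorated strata with no vertex of genus $g$.
\item[(b)] On the other decorated strata, it is computed by integrating the decorations over the rational vertices and multiplying the insertions on each tail.
\item[(c)] $\delta(\xi;\bv,1)=\delta(\pi_*\xi;\bv)$, where $1$ is the unit of the block.
\end{enumerate}
Call any such functional a \emph{tail functional}. By (b), tail functionals obey the rule \eqref{eqn:merge}. The operators $(D_a\delta)(\xi;\bv)=\delta(\pi^*\xi;\bv,a)$ preserve (a)--(c), and they supercommute. Define the \emph{weight} of $(\xi;\bv)$ to be $\deg_\bC\xi+\sum(\deg v_i-1)$, where $\deg\ep_\pm=0$. The rules are homogeneous, so each weight component of a tail functional is a tail functional.

\begin{lemma}\label{tail}
\begin{enumerate}
\item A tail functional is determined by its values on monomials in $\psi$ classes.
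\item It is also determined by its values on monomials in $\psi$ and $\kappa$ classes of degree less than $g$. In particular, its weights are at most $g-1$ on $A$, and at most $g-2$ on $\bC\ep_\pm$.
\item If $g\le6$, then $D_\p$ has no nonzero eigenvalue on tail functionals on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (a)--(c). By \cite[Proposition 2]{FP}, a monomial in $\psi$ and $\kappa$ classes of degree at least $g$ is a combination of decorated boundary strata. So (2) follows by induction on $n$.

For (3), take a nonzero eigenspace. It is preserved by the fourteen anticommuting operators $D_{\alpha_i},D_{\beta_i}$, so it contains some $\delta\ne0$ killed by all of them. For integers $a_i$ with sum zero, put
$$
\Theta=\tfrac12\sum_i a_i^2\psi_i-\tfrac12\sum_S\Big(\sum_{i\in S}a_i\Big)^2D_S
=\tfrac12\sum_ia_i^2K_i-\sum_{i<j}a_ia_j\Delta_{ij},
$$
where $K_i$ is the pullback of $\psi$ from $\Mbar_{g,1}$. Pixton's double ramification class vanishes in degree $g+1$ \cite{CJ}. Hence $\Theta^{g+1}$ is a combination of decorated strata with no vertex of genus $g$, and $\delta$ kills its multiples.

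Given $(\xi;\bv)$, add $2g+2$ markings with insertions $\alpha_1,\beta_1,\dots,\alpha_{g+1},\beta_{g+1}$. This is possible since $g\le6$. Let the $a_j$ at the new markings be arbitrary, let $a_1$ be minus their sum, and let the others be zero. Up to a nonzero constant, the multilinear coefficient of $\Theta^{g+1}$ is
$$
\sum\ \prod_{\{i,j\}}(\Delta_{ij}-\Delta_{1i}-\Delta_{1j}-K_1),
$$
summed over perfect matchings of the new markings. Multiply by the pullback of $\xi$, expand, and apply $\delta$. A term containing $\Delta_{1i}$, $\Delta_{1j}$ or $K_1$ is a pullback under forgetting an odd insertion, so it contributes zero. Among the other terms, \eqref{eqn:merge} leaves only the matching of each $\alpha_i$ with $\beta_i$. We obtain $D_\p^{g+1}\delta=0$.
\end{proof}

We return to the difference $\delta$. On $\bC\ep_\pm$, the Euler, string and dilaton equations show that $\delta$ has weight $3g-3$. This exceeds $g-2$, so $\delta=0$.

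Now take the block $A$ and $g\le6$. Suppose that $\delta\ne0$, and let $\delta_w$ be its component of highest weight. In the Euler equation, the terms coming from $204\,\p$ in \eqref{eqn:nu} raise the weight. So by Lemma \ref{tail}(1),
$$
12\,D_\p\delta_w=(w-2g+2)\,\delta_w .
$$
By Lemma \ref{tail}(2) and (3), $2g-2=w\le g-1$. Thus $g=1$, $w=0$ and $D_\p\delta_0=0$. By Lemma \ref{tail}(2), $\delta_0$ is determined by the values $\delta(1;\p,\dots,\p)$, and these vanish for $n\ge2$. It remains to show that $\langle\p\rangle_1^{\Omega'}=\int_{\Mbar_{1,1}}\lambda_1=\frac1{24}$.

We have $\langle E\rangle_1^\Omega=-\frac1{24}\int_Xc_1c_2=-1$. The graph sum on $\Mbar_{1,1}$ gives
$$
\langle E\rangle_1^\Omega=\langle E\rangle_1^{\Omega'}+\tfrac1{24}\str\big(([U,R_1]\one)\,\star\big)+\tfrac12\tr(R_1U).
$$
The first two orders of \eqref{eqn:R} are $[U,R_1]=\mu^0-\mu$ and $R_1=[R_2,U]+R_1\mu^0-\mu R_1$. The first shows that the supertrace is $\str(\nu\,\star)=3-12=-9$. Since $U,R_1$ are self-adjoint and $\mu,\mu^0$ are skew, the second gives
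$$
\tr(R_1U)=\tfrac12\tr\big((\mu^0+\mu)[U,R_1]\big)=\tfrac12(\tfrac12-5)=-\tfrac94 .
$$
Therefore $12\langle\p\rangle_1^{\Omega'}=\langle E\rangle_1^{\Omega'}=-1+\frac38+\frac98=\frac12$. This completes the proof of Proposition \ref{vertices}.

\section{B-model}

\subsection{The Ap\'ery curve}
The function $x$ is a Hauptmodul for the group generated by $\Gamma_0(6)$ and $\tau\mapsto-1/6\tau$. Its ramification points on $\Sigma$ are simple and lie over $u_\pm$. We choose one point $\tau_\pm$ over each, with local involution $\sigma_\pm$, and give it a weight $\rho_\pm$:
\begin{align*}
\tau_+&=\frac i{\sqrt6},&\sigma_+\tau&=-\frac1{6\tau},&\rho_+&=\frac1{4\pi^2},\\
\tau_-&=\frac25+\frac i{5\sqrt6},&\sigma_-\tau&=\frac{12\tau-5}{30\tau-12},&\rho_-&=\frac{25}{4\pi^2}.
\end{align*}
By \emph{the cusp} we mean $\tau=\frac12$, approached vertically. There $x$ tends to $0$ through negative values, and we write $\ell=\log(-x)$.

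\subsection{The kernel}
Primes denote derivatives in $x$. Put $I=\frac1{12}(b_3\one+b_2h+b_1h^2+b_0h^3)$, where
\begin{align*}
b_0&=-y',\qquad b_1=-y-(x-5)y',\qquad b_2=-(x-12)y-(x^2-17x-36)y',\\
b_3&=-(x^2-17x-36)y-(3x^3-80x^2-47x-180)y'-x^2(x^2-34x+1)y'' .
\end{align*}
With the matrix \eqref{eqn:U}, define
$$
G=\big(I(\tau_1),(x_2-U)I(\tau_2)\big),\qquad
B(\tau_1,\tau_2)=\frac{\partial}{\partial x_2}\Big(\frac G{x_1-x_2}\Big)dx_1dx_2 .
$$

\begin{proposition}\label{unstable}
We have $\omega_{0,1}=y\,dx$, $J_{-1}=I$ and $\omega_{0,2}=B$.
\end{proposition}
\begin{proof}
Pair the differential equation \eqref{eqn:J} with $\one$ and $h$ for $k=-2$, and with $h^2$ and $h^3$ for $k=-1$. This expresses $(J_{-1},h^i)$ through $(J_{-2},\one)$ by the formulas for $b_i$. It also gives a formula for $b_3'$. Comparing it with the derivative of $b_3$, we find that $(J_{-2},\one)$ solves Ap\'ery's equation
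$$
x^2(x^2-34x+1)y'''+(6x^3-153x^2+3x)y''+(7x^2-112x+1)y'+(x-5)y=0 .
$$
Its unique solution in $x^{-1}+x^{-2}\bC[[x^{-1}]]$ is $\sum A_nx^{-n-1}$. This proves the first two claims.

By \eqref{eqn:J}, $(\partial_1+\partial_2)G=-(x_1-x_2)(I'(\tau_1),I(\tau_2))$. So $G$ is constant on the diagonal, and the constant is zero because $I=O(x^{-2})$. Thus $W=B/dx_1dx_2$ is a power series in $x_1^{-1},x_2^{-1}$ without constant term, and
\begin{equation}\label{eqn:W}
(\partial_1+\partial_2)W=-(J_0(x_1),J_0(x_2)).
\end{equation}
The series $\omega_{0,2}/dx_1dx_2$ satisfies the same equation, by the standard identity
$(S_a,S_b)=\langle\pt\,\psi^a,\pt\,\psi^{b-1}\rangle_0^X+\langle\pt\,\psi^{a-1},\pt\,\psi^b\rangle_0^X$.
Finally, $\partial_1+\partial_2$ is injective on such series.
\end{proof}

By \eqref{eqn:anc}, every $\omega_{g,n}$ now extends meromorphically to $\Sigma^n$. In the stable range its only poles are at ramification points.

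\subsection{Local expansions}
At a ramification point over $u=u_\pm$, put $\zeta=\sqrt{x-u}$ and let $\cN$ be the space of odd Laurent series in $\zeta$. At the cusp, let $\cN=\bC((x))[\ell]/\bC[[x]]$. We write $\equiv$ for equality of odd parts, respectively of classes in $\cN$. The formulas for $b_i$ show that the even part of each $J_k$ at a ramification point is holomorphic in $x$.

In both cases $\partial_x$ is invertible on $\cN$. So $\cN$ is a module over $\bC((z))$, where $z=-\partial_x^{-1}$. This is the formal Laplace transform. For $k\in\bZ$ put $\Lambda_k=z^{-k-2}\Lambda_{-2}$, where
\begin{equation}\label{eqn:Lambda}
\Lambda_{-2}=\begin{cases}-2c\,\zeta\,e&\text{at a ramification point},\\[2pt]
-\dfrac1{2\pi^2}\,(x\ell\,\iota+6\ell^2\,\p)&\text{at the cusp}.\end{cases}
\end{equation}
Here $e=\ep_\pm/\sqrt{(\ep_\pm,\ep_\pm)}$, and $c$ is defined by $dy/d\zeta|_{\zeta=0}=-2c\,(e,\one)$. By Appendix \ref{sec:mod}, $2c^2=\rho_\pm$ at $\tau_\pm$.

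The components of the $\Lambda_k$ have distinct leading monomials. Hence a differential $\theta$ has at most one expansion
$$
\frac\theta{dx}\equiv\sum_{k\ge0}(\Lambda_k,r_k)+\sum_{l\ge0}(-1)^l(\Lambda_{-l-1},t_l),
$$
where the first sum is finite and the coefficients lie in the even part of the relevant block. At the cusp we write
$$
\sT\theta=\sum_{l\ge0}t_l\psi^l\in(\bC\iota\oplus\bC\p)[[\psi]].
$$

\subsection{Laplace transforms and the $R$-matrix}
Let $\cL(\tau)=R^{-1}(\psi)\sum_{k\ge0}J_k(\tau)\psi^k$. By \eqref{eqn:anc}, $\cL\,dx$ is the weight of an ordinary leaf in the graph sum for $\omega_{g,n}$.

\begin{proposition}\label{local}
At every ramification point and at the cusp, $J_k\equiv R(z)\Lambda_k$. Moreover, the following hold.
\begin{enumerate}
\item Edge: $\displaystyle\cL\equiv\sum_{k\ge0}\Lambda_k\psi^k+\sum_{l\ge0}(-1)^l\big([\psi'^l]\cE(\psi,\psi')\big)\Lambda_{-l-1}$.
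\item Ordinary leaf: $\displaystyle\frac{B(\tau,\tau')}{dx\,dx'}\equiv\sum_{l\ge0}(-1)^l\big(\Lambda_{-l-1}(\tau),[\psi^l]\cL(\tau')\big)$.
\item Dilaton leaf: $\displaystyle y\equiv\sum_{l\ge0}(-1)^l\big(\Lambda_{-l-1},[\psi^l](-\psi R^{-1}(\psi)\one)\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $\cN$, equation \eqref{eqn:J} for $k=-2$ reads $(x\partial_x-\frac12+U/z+\mu)J_{-2}\equiv0$. We have $[x\partial_x,z]=z$. So by \eqref{eqn:R}, $M=R(z)^{-1}J_{-2}$ solves the same equation with $\mu^0$ in place of $\mu$. This equation splits into blocks. The blocks with eigenvalue different from the value of $x$ are nonsingular at our point, so these components of $M$ vanish in $\cN$.

At a ramification point it follows that $M$ is a multiple of $\zeta e$. At the cusp, $M=f_1\iota+f_2\p$ with $xf_1'\equiv f_1$ and $xf_2'\equiv12f_1'$. Hence $f_1\equiv ax\ell$ and $f_2\equiv6a\ell^2+b\ell$ for constants $a,b$. In both cases the constants are fixed by the leading terms of $y\equiv(R(z)M,\one)$. By the definition of $c$ and by \eqref{eqn:cusp}, $M=\Lambda_{-2}$.

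Thus $J_k\equiv\sum_jR_j\Lambda_{k-j}$. We use this formula to define $J_k$ for $k<-2$. Part (1) follows from
$$
\sum_{l\ge0}\big[R(\psi)\psi^{-l-1}\big]_+(-\psi')^l=\frac{R(\psi)-R(-\psi')}{\psi+\psi'} .
$$
Solving \eqref{eqn:W} in $\cN$ by a geometric series gives
$W\equiv\sum_{l\ge0}(-1)^l(J_{-l-1}(\tau),J_l(\tau'))$.
Together with $R^*(-\psi)=R^{-1}(\psi)$, this proves (2). The same identity applied to $y=(J_{-2},\one)$ proves (3).
\end{proof}

In particular, $\sT$ can be applied to each variable of each $\omega_{g,n}$.

\subsection{The recursion}
Let $2g-2+n>0$ and $N=\{2,\dots,n\}$. The weighted Eynard-Orantin term is
\begin{multline*}
\EO_{g,n}=\sum_\pm\frac1{\rho_\pm}\Res_{\tau\to\tau_\pm}
\frac{\int_{\sigma_\pm\tau}^{\tau}B(\tau_1,\cdot)}{2\,(y(\tau)-y(\sigma_\pm\tau))\,dx(\tau)}
\Big(\omega_{g-1,n+1}(\tau,\sigma_\pm\tau,\tau_N)\\
+\sum_{\substack{g_1+g_2=g\\N_1\sqcup N_2=N}}\omega_{g_1,|N_1|+1}(\tau,\tau_{N_1})\,\omega_{g_2,|N_2|+1}(\sigma_\pm\tau,\tau_{N_2})\Big).
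\end{multline*}
Terms containing $\omega_{0,1}$ are omitted. For $(g,n)=(1,1)$, the symbol $\omega_{0,2}(\tau,\sigma_\pm\tau)$ means the value of $B+\rho_\pm\,dx_1dx_2/(x_1-x_2)^2$.

To define the cusp term, put, as in \cite{BE},
$$
W_{k,m}(w_1,\dots,w_m;\tau_N)=\sum\prod_j\omega_{g_j,|M_j|+|N_j|}(w_{M_j},\tau_{N_j}).
$$
The sum runs over partitions of $\{1,\dots,m\}$ into nonempty sets $M_j$, decompositions $N=\bigsqcup N_j$, and genera with $\sum_j(g_j+|M_j|-1)=k$. Define
$$
\Cusp_{g,n}=\sum_{\gamma=0}^g\sum_{m\ge0}\frac1{m!}
\big\langle\sT B(\cdot,\tau_1)\otimes\sT^{\otimes m}W_{g-\gamma,m}(\cdot\,;\tau_N)\big\rangle^{\Omega^C}_\gamma .
$$
Here each factor $\sT\omega_{0,1}$ is to be replaced by $\sT\omega_{0,1}+\iota\psi=-204\,\p\psi+O(\psi^2)$. The brackets are the Hodge integrals \eqref{eqn:hodge}, and unstable brackets are zero.

At most one insertion $\p$ contributes, so the sum is finite for dimension reasons. For the same reasons, a term vanishes unless its bracket remains stable after the factors $\omega_{0,1}$ are removed. Hence $\EO_{g,n}$ and $\Cusp_{g,n}$ involve only differentials with smaller $2g-2+n$.

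\subsection{Higher genus mirror symmetry}\label{sec:main}

\begin{Theorem}[Poles in all genera]\label{poles}
For all $g\ge0$ and $n\ge1$ with $2g-2+n>0$, the difference $\omega_{g,n}-\EO_{g,n}$ is holomorphic in $\tau_1$ on the whole of $\Sigma$.
\end{Theorem}

\begin{Theorem}[Topological recursion for $V_{12}$]\label{full}
For $g\le6$ and all $n\ge1$ with $2g-2+n>0$,
$$
\omega_{g,n}=\EO_{g,n}+\Cusp_{g,n}.
$$
Together with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, this determines all stationary Gromov-Witten invariants of $V_{12}$ of genus at most six.
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{poles} and \ref{full}]
Take variables $s_i$ $(i\in N)$ with $s_i^2=0$, and put
$$
\bq^*=-\psi R^{-1}(\psi)\one+\sum_{i\in N}s_i\cL(\tau_i)\,dx_i .
$$
For a differential operator $\Phi$ in $\bq$, define
$$
\bE[\Phi]=\frac{e^{\hbar\cE(\partial,\partial)/2}\,\Phi\cA'}{e^{\hbar\cE(\partial,\partial)/2}\,\cA'}\bigg|_{\bq=\bq^*}.
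$$
By \eqref{eqn:anc} and \eqref{eqn:graph}, $\omega_{g,n}$ is the coefficient of $\hbar^g\prod s_i$ in $\bE[\hbar\,\partial_{\cL(\tau_1)}]\,dx_1$. Splitting $\cL(\tau_1)$ into its three blocks gives $\omega_{g,n}=\omega^++\omega^-+\omega^0$.

At $\tau_\pm$ or at the cusp, introduce the current
$$
\sJ=\Big(\sum_{l\ge0}(-1)^l(\Lambda_{-l-1},\bq_l)+\hbar\sum_{k\ge0}\partial_{\Lambda_k\psi^k}\Big)dx .
$$
Move $e^{\hbar\cE(\partial,\partial)/2}$ past $\sJ$. By Proposition \ref{local}(1), the second sum becomes $\hbar\,\partial_\cL$, which adds an ordinary leaf. By (2), this derivative applied to the first sum of another current gives $B$. By (2) and (3), the first sum evaluated at $\bq^*$ gives $\omega_{0,1}+\sum s_iB(\cdot,\tau_i)$. Therefore, expanding in $w_m$ first,
\begin{equation}\label{eqn:currents}
\Big[\hbar^k\prod_{i\in N}s_i\Big]\ \bE[\sJ(w_1)\cdots\sJ(w_m)]\equiv W_{k,m}(w_1,\dots,w_m;\tau_N).
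\end{equation}

\begin{enumerate}
\item \emph{The ramification points.} Put $q_l=(e,\bq_l)$. Then
\begin{equation}\label{eqn:airy}
\sJ=c\Big(\sum_l\frac{2^{l+1}q_l}{(2l-1)!!}\,\zeta^{2l}+\hbar\sum_k\frac{(2k+1)!!}{2^k\zeta^{2k+2}}\,\frac\partial{\partial q_k}\Big)d\zeta .
\end{equation}
By Proposition \ref{vertices}, $\cA'$ depends on the $q_l$ through a rescaled Witten-Kontsevich tau function. Its Virasoro constraints \cite{Ko} say that
$$
\lim_{w'\to w}\Big(\sJ(w)\sJ(w')-\frac{\hbar c^2\,dx\,dx'}{(x-x')^2}\Big)\cA'=O(1)\,dx^2 .
$$
Write superscripts $o$ and $ev$ for odd and even parts. By \eqref{eqn:currents}, $W_{g,2}^{o,o}(\tau,\tau;\tau_N)=O(1)\,dx^2$, where $c^2dx_1dx_2/(x_1-x_2)^2$ is subtracted from $B^{o,o}$ on the diagonal.

This implies $W_{g,2}(\tau,\sigma_\pm\tau;\tau_N)=O(1)\,dx^2$, because even parts are holomorphic in $x$ and mixed terms cancel by symmetry. We check the special term in the case $(1,1)$. Both $I^o$ and $I^{ev}$ solve \eqref{eqn:J}, so each of the four parts of $G$ is constant on the diagonal. The mixed constants vanish by parity. Since $(x-U)I=(\mu-\frac12)J_{-2}$, the odd-odd constant is $c^2$, and so the even-even constant is $-c^2$. Thus $B^{ev,ev}+c^2dx_1dx_2/(x_1-x_2)^2$ is holomorphic in $x_1,x_2$. The two corrections add up to the one in the definition of $\EO_{1,1}$, since $\rho_\pm=2c^2$.

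The form $\omega_{0,1}^o$ has a zero of order exactly two. Hence $\omega^o_{g,n}(\tau,\tau_N)$ has the same polar part as the expression in large parentheses in $\EO_{g,n}$, divided by $(y(\tau)-y(\sigma_\pm\tau))\,dx$. On the other hand, \eqref{eqn:currents} with $m=1$, \eqref{eqn:airy} and Proposition \ref{local}(2) give
$$
\Res_{\tau\to\tau_\pm}\Big(\frac12\int_{\sigma_\pm\tau}^\tau B(\tau_1,\cdot)\Big)\,\omega^o_{g,n}(\tau,\tau_N)=2c^2\,\omega^\pm .
$$
Therefore $\omega^++\omega^-=\EO_{g,n}$.

\item \emph{The remainder.} At any ramification point, the $\Lambda_k$ have no component in $A$. By Proposition \ref{local}(1), the odd part of the $A$-component of $\cL\,dx$ involves only the holomorphic forms $\Lambda_{-l-1}dx$. So $\omega^0$ is holomorphic in $\tau_1$. This proves Theorem \ref{poles}.

\item \emph{The cusp.} The derivative of $\cA'$ along the $A$-component of $\cL(\tau_1)\,dx_1$ is $\cA'$ times a power series in $\bq$. By Proposition \ref{local}(2), this component is $\sT B(\cdot,\tau_1)$. By Proposition \ref{vertices}, $\hbar$ times the power series is
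$$
\sum_{\gamma,m}\frac{\hbar^\gamma}{m!}\big\langle\sT B(\cdot,\tau_1)\otimes(\bq^A+\iota\psi)^{\otimes m}\big\rangle_\gamma^{\Omega^C}\pmod{\hbar^7},
$$
where $\bq^A$ is the $A$-component of $\bq$. Odd variables occur neither in $\cE$ nor in $\bq^*$, so they may be set to zero. Since $\sT\sJ=\bq^A$, formula \eqref{eqn:currents}, applied to all $m$, gives $\omega^0=\Cusp_{g,n}$ for $g\le6$. This proves Theorem \ref{full}.\qedhere
\end{enumerate}
\end{proof}

\section{Genus seven and Mukai's curve}

Formula \eqref{eqn:anc} attaches differentials to any CohFT on $H^*(X)$.

\begin{Theorem}\label{sharp}
There are CohFTs $\Omega^{(Q)}$, $Q\in\bC$, on $H^*(X)$ with the following properties. They satisfy the string, dilaton and Euler equations of $X$. Their correlators of genus at most six are those of $X$. Their differentials $\omega_{7,1}$ are pairwise distinct.
\end{Theorem}
\begin{proof}
In the definition of $\Omega^C$, use the full Gromov-Witten class of $C$, with weight $Q^d$ in degree $d$. In genus $g$, the only nonzero degrees which occur satisfy $6d\le g-1$. Each insertion of $\p\psi$, followed by the forgetful map, raises the degree of the class by one. So the translation by $-204\,\p\psi$ is a finite sum and defines a CohFT on $A$. Add $\Omega^+\oplus\Omega^-$ and apply the graph sum of $R$ to obtain $\Omega^{(Q)}$.

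The three equations hold for $C$, and \eqref{eqn:R} carries them to those of $X$. Nothing depends on $Q$ in genus at most six, so there the claim follows from Proposition \ref{vertices}.

In genus seven, $Q$ enters only through a vertex of genus seven and degree one. With one ordinary leaf, the only stable graph containing it has a single vertex. By the dimension axiom for $C$, this vertex vanishes unless its insertions have total weight zero. All dilaton insertions have positive weight. So, by Proposition \ref{local}(1), the coefficient of the $\p$-component of $\Lambda_0$ in the expansion of $\omega_{7,1}/dx$ at the cusp is a constant plus $Q\langle\p\rangle^C_{7,d=1}=\pm Q$.
\end{proof}

It is natural to expect that $X$ has the correlators of one of the theories $\Omega^{(Q)}$ in all genera. We have not proved this.

\appendix

\section{Modular forms of level six}\label{sec:mod}
Let $t=1/x$ and $F=xy=\sum A_nt^n$. The form $F$ has weight two and no zeros in the upper half plane. We use the following standard facts; see \cite{Be,GZ}. We have $x(\tau_\pm)=u_\pm$ and
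$$
\Big(\frac{dx}{d\tau}\Big)^2=-4\pi^2F^2(x^2-34x+1).
$$
Up to sign, $F$ is invariant in weight two under $\sigma_\pm$.

Differentiating this invariance at the fixed point gives $(d\log F/d\tau)^2=-1/(\operatorname{Im}\tau_\pm)^2$. Also $(d\zeta/d\tau)^2=-\pi^2F^2(u_\pm-u_\mp)$ there. So
$$
4c^2(\ep_\pm,\ep_\pm)=\Big(\frac{dy}{d\zeta}\Big)^2=\frac1{\pi^2(\operatorname{Im}\tau_\pm)^2\,u_\pm^2(u_\pm-u_\mp)} .
$$
Hence $2c^2=1/(24\pi^2(\operatorname{Im}\tau_\pm)^2)=\rho_\pm$.

Let $\hat\tau=(3\tau-2)/(6\tau-3)$, so that $(\tau-\frac12)(\hat\tau-\frac12)=-\frac1{12}$. Up to automorphy factors, this Atkin-Lehner involution exchanges $\eta(\tau)$ with $\eta(3\tau)$, and $\eta(2\tau)$ with $\eta(6\tau)$. Thus $x(\tau)x(\hat\tau)$ is constant. The constant is $1$, because the involution permutes the two branch values. Likewise $y(\tau)$ is a constant multiple of $(\hat\tau-\frac12)^2F(\hat\tau)$. On the line $\operatorname{Re}\tau=\frac12$ the function $x$ is negative, so $x=-1$ at the fixed point, and the multiple is $12$. At the cusp $\ell=2\pi i(\hat\tau-\frac12)+O(x)$. Therefore $y\in\bC[[x]][\ell]$, and
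\begin{equation}\label{eqn:cusp}
y=-\frac3{\pi^2}\,\ell^2+O(x\ell^2).
\end{equation}

\section{The quantum differential equation for $V_{12}$}\label{sec:QDE}
We prove Proposition \ref{R}. Let $L=z\partial_z+U/z+\mu$, acting on $V$. The eigenvalues $u_\pm$ are simple and $(\mu\ep_\pm,\ep_\pm)=0$. So the usual recursion gives formal solutions $(\ep_\pm+O(z))e^{u_\pm/z}$ of $Ls=0$. Their power series factors define $R\ep_\pm$.

Elimination with \eqref{eqn:U} shows that $Ls=0$ is equivalent to a scalar equation of order four for $\phi=(s,\one)$. For $\phi=\sum c_mz^{m-1/2}$ this equation is
$$
(m+1)^2c_{m+1}+P(m)c_m+m^4c_{m-1}=0 .
$$
The exponent $m=0$ is double, and $-P(m)/(m+1)^2=-5-17m+O(m^2)$. The method of Frobenius gives formal solutions
$$
\phi_1=z^{-1/2}(1-5z+\cdots),\qquad\phi_2=\phi_1\log z+z^{1/2}(-17+\cdots).
$$
The vector solutions are recovered from $(s,Uv)=-z\big(z\partial_z(s,v)-(s,\mu v)\big)$. They are
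$$
s_1=z^{-1/2}(\p+O(z)),\qquad s_2=s_1\log z+z^{1/2}(r+O(z)),
$$
where $Ur=-\p$ and $(r,\one)=-17$. Since $(\iota,\one)=204$, we have $r=-\iota/12$. Set
$$
R\p=z^{1/2}s_1,\qquad R\iota=-12z^{-1/2}(s_2-s_1\log z).
$$
Then $R=1+O(z)$, and \eqref{eqn:R} holds.

The series $\Pi=R^*(-z)R(z)$ satisfies $z\,d\Pi/dz=[\Pi,U/z+\mu^0]$. Its off-diagonal blocks vanish because the eigenvalues are distinct, and its rank one blocks are constant. On $\bC\iota\oplus\bC\p$, the Laurent series $\widetilde\Pi=z^{\mu^0}\Pi z^{-\mu^0}$ satisfies $z\,d\widetilde\Pi/dz=[\widetilde\Pi,U]$, with $U$ nilpotent. So $\widetilde\Pi$ is a constant commuting with $U$, and $\Pi=a+bU/z$ on this block. Since $\Pi=1+O(z)$, we conclude that $\Pi=1$.

\begin{thebibliography}{99}
\bibitem{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine, \emph{Gromov-Witten theory of complete intersections via nodal invariants}, J. Topol. 16 (2023).
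\bibitem{Be} F. Beukers, \emph{Irrationality proofs using modular forms}, Ast\'erisque 147--148 (1987).
\bibitem{BS} G. Borot, S. Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. 162 (2017).
\bibitem{BE} V. Bouchard, B. Eynard, \emph{Think globally, compute locally}, JHEP 02 (2013), 143.
\bibitem{CJ} E. Clader, F. Janda, \emph{Pixton's double ramification cycle relations}, Geom. Topol. 22 (2018).
\bibitem{CCGK} T. Coates, A. Corti, S. Galkin, A. Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).
\bibitem{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).
\bibitem{EO} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).
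\bibitem{FP} C. Faber, R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).
\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong, \emph{The Eynard-Orantin recursion and equivariant mirror symmetry for the projective line}, Geom. Topol. 21 (2017).
\bibitem{Gi} A. Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem{Go} V. Golyshev, \emph{Classification problems and mirror duality}, London Math. Soc. Lecture Note Ser. 338 (2007).
\bibitem{GZ} V. Golyshev, D. Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. 80 (2016).
\bibitem{GS} B. Gross, C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995).
\bibitem{Hu} X. Hu, \emph{Big quantum cohomology of Fano complete intersections}, arXiv:1501.03683.
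\bibitem{IM} A. Iliev, D. Markushevich, \emph{Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7}, Adv. Geom. 4 (2004).
\bibitem{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
\bibitem{KM} M. Kontsevich, Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).
\bibitem{Ku} A. Kuznetsov, \emph{Derived categories of the Fano threefolds $V_{12}$}, Math. Notes 78 (2005).
\bibitem{Mi} T. Milanov, \emph{The Eynard-Orantin recursion for the total ancestor potential}, Duke Math. J. 163 (2014).
\bibitem{Muk} S. Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995).
\bibitem{Mul} M. Mulase, \emph{In search of a hidden curve}, arXiv:2501.00716.
\bibitem{NS} P. Norbury, N. Scott, \emph{Gromov-Witten invariants of $\bP^1$ and Eynard-Orantin invariants}, Geom. Topol. 18 (2014).
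\bibitem{OA} OpenAI, \emph{Virasoro constraints for projective complete intersections}, preprint (2026).
\bibitem{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via 3-spin structures}, J. Amer. Math. Soc. 28 (2015).
\bibitem{Te} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\end{thebibliography}

\end{document}
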